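\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\s}{{\mathrm{s}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[The Hilbert Transform on a Homogeneous Set]
{The Hilbert Transform on a Homogeneous Set: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert transform, homogeneous set, singular measure}
\subjclass[2020]{42A50, 30E20, 28A15}

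\begin{abstract}
Poltoratski, Simon, and Zinchenko proved that a finite positive measure has no
singular part on a Carleson homogeneous set $\fre$ if its Hilbert transform
exceeds $t$ in modulus only on a part of $\fre$ of length $o(1/t)$. We give a
one-page proof, based on a single application of the Poisson formula. It
yields a quantitative bound whose order of dependence on the homogeneity
constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns how the singular part of a measure shows up in the large
values of its Hilbert transform. Throughout, $\mu$ is a finite positive Borel
measure on $\bbR$, with total mass $\norm{\mu}$ and Lebesgue decomposition
$d\mu=f\,dx+d\mu_\s$. Its Stieltjes and Hilbert transforms are
\begin{equation}\label{1.1}
F_\mu(z)=\int\frac{d\mu(s)}{s-z},\qquad
H_\mu(x)=\frac1\pi\Real F_\mu(x+i0),
\end{equation}
the first defined on the upper half-plane $\bbC_+$ and the second for Lebesgue
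a.e.\ real $x$. We write $\abs{S}$ for the Lebesgue measure of $S$.

Loomis \cite{Loo} showed that $t\abs{\{x\mid\abs{H_\mu(x)}>t\}}$ is at most a
constant times $\norm{\mu}$. An identity of Boole \cite{Boole}, as extended by
Hru\v{s}\v{c}\"ev--Vinogradov \cite{HV} (see also \cite{Pol}), identifies the
limit:
\begin{equation}\label{1.2}
\lim_{t\to\infty}t\,\abs{\{x\mid\abs{H_\mu(x)}>t\}}=\frac2\pi\,\norm{\mu_\s}.
\end{equation}
One may therefore ask for which sets $\fre$ the local condition
\begin{equation}\label{1.3}
\lim_{t\to\infty}t\,\abs{\{x\in\fre\mid\abs{H_\mu(x)}>t\}}=0
\end{equation}
rules out singular mass on $\fre$. Poltoratski--Simon--Zinchenko \cite{PSZ}
proved that it does for the following class, which goes back to Carleson
\cite{Car}.

\begin{definition}
Let $\delta>0$. A compact set $\fre\subset\bbR$ with more than one point is
\emph{homogeneous with constant $\delta$} if
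$\abs{\fre\cap(x-a,x+a)}\geq2\delta a$ whenever $x\in\fre$ and
$0<a<\diam(\fre)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.1]{PSZ}}]\label{T1.1}
If $\fre$ is homogeneous and \eqref{1.3} holds, then $\mu_\s(\fre)=0$.
\end{theorem}

Our aim is a short proof of this theorem. It is contained in the case
$A=\fre$, $r=\diam(\fre)$ of the next estimate, which we prove directly.

\begin{theorem}\label{T1.2}
Let $A,\fre\subset\bbR$ be Borel sets and $\delta,r>0$. Suppose that
\begin{equation}\label{1.4}
\abs{\fre\cap(x-a,x+a)}\geq2\delta a\qquad\text{for all }x\in A,\ 0<a<r.
\end{equation}
Then
\begin{equation}\label{1.5}
\mu_\s(A)\leq\frac{16\pi^2}{\delta^2}\,
\liminf_{t\to\infty}\,t\,\abs{\{x\in\fre\mid\abs{H_\mu(x)}>t\}}.
\end{equation}
\end{theorem}

\begin{remarks}
1. For $A=\fre$ homogeneous and $\mu$ carried by a closed Lebesgue null subset
of $\fre$, this is \cite[Theorem~1.4]{PSZ}, with $16\pi^2$ in place of
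$1536\pi^3$. A remark there notes that such a bound also holds for general
$\mu$.

\smallskip
2. Neither $A$ nor $\fre$ has to be closed or homogeneous.
\end{remarks}

A measure with $H_\mu=0$ a.e.\ on $\fre$ is called \emph{reflectionless} on
$\fre$. For such measures, Theorem~\ref{T1.1} goes back to Sodin--Yuditskii
\cite{SY} and Gesztesy--Zinchenko \cite{GZ}, and Poltoratski--Remling \cite{PR}
weakened homogeneity to positive upper density. Some condition on $\fre$ is
needed even then; see Nazarov--Volberg--Yuditskii \cite{NVY} and Li \cite{Li}.

The only earlier proof of the full Theorem~\ref{T1.1} known to us is the one in
\cite{PSZ}, which has four stages. First, Loomis' inequality and a series of
approximations reduce the problem to measures on closed null sets, for which
$\{\abs{F_\mu}>t\}$ is essentially a union of intervals. Second, the Poisson
formula for $\sqrt{F_\mu/i}$ shows that $F_\mu$ is large at a point above each
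of these intervals. Third, a harmonic measure estimate for a M\"obius transform
of $F_\mu$ shows that $F_\mu$ is large on most of the neighboring intervals,
and hence on a definite part of $\fre$. Fourth, these estimates are summed by a
covering lemma, and \eqref{1.2} converts length back into mass.

We keep from \cite{PSZ} the idea of the third stage and the use of a covering,
but we choose the intervals differently. Above $\mu_\s$-a.e.\ point $x$ there
is a height $y$ at which $\Ima F_\mu(x+iy)$ \emph{equals} $4\pi t/\delta$, and
we take $I=(x-y,x+y)$. Read as a lower bound, this equality forces
$\abs{F_\mu}>t$ on most of $I$. Read as an upper bound, it controls $\mu(I)$.
So the first two stages disappear, and neither Loomis' inequality nor
\eqref{1.2} is used. The tools themselves are classical. Selecting intervals by
the size of an average is familiar from the Hardy--Littlewood maximal theorem,
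and our auxiliary function \eqref{2.5} comes from a standard proof of
Kolmogorov's weak type inequality \cite[Ch.~V]{Koo}.

The same argument handles sets without uniform density bounds. Let
$\underline d(x)$ and $\overline d(x)$ be the $\liminf$ and $\limsup$ of
$(2a)^{-1}\abs{\fre\cap(x-a,x+a)}$ as $a\downarrow0$.

\begin{theorem}\label{T1.3}
Let $\fre\subset\bbR$ be a Borel set.
\begin{enumerate}
\item[{\rm(i)}] If \eqref{1.3} holds, then
$\mu_\s(\{x\mid\underline d(x)>0\})=0$.
\item[{\rm(ii)}] If \eqref{1.3} holds and $\overline d(x)>0$, then
$\mu(\{x\})=0$.
\item[{\rm(iii)}] If $\int_\fre\abs{H_\mu}\,dx<\infty$, then
$\mu_\s(\{x\mid\overline d(x)>0\})=0$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorems~1.7 and 1.8 of \cite{PSZ}, whose proofs there also
rely on \cite{Pol}. Part (ii) contains Theorem~1.5 of \cite{PSZ}. For
reflectionless measures, part (iii) is the result of \cite{PR} mentioned above.

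Finally, it is suggested in \cite{PSZ} that the power $\delta^{-2}$ might be
the best possible. This is the case.

\begin{theorem}\label{T1.4}
Let $\mu$ be the middle-thirds Cantor measure. There is an absolute constant
$C$ such that for each $\delta\in(0,10^{-4}]$, some set $\fre$, homogeneous
with constant $\delta$, satisfies $\mu_\s(\fre)=1$ and
\begin{equation}\label{1.6}
\sup_{t>0}\,t\,\abs{\{x\in\fre\mid\abs{H_\mu(x)}>t\}}\leq C\delta^2.
\end{equation}
\end{theorem}

Section~\ref{s2} contains the entire proof of Theorem~\ref{T1.2}, and so of
Theorem~\ref{T1.1}. The two supplements, Theorems~\ref{T1.3} and \ref{T1.4},
are proved in Sections~\ref{s3} and \ref{s4}.

\section{Proof of Theorem~\ref{T1.2}}\label{s2}

Write $F=F_\mu$ and $\Gamma_t=\{s\in\bbR\mid\abs{F(s+i0)}>t\}$. If $y>0$ and
$I=(x-y,x+y)$, then
\begin{equation}\label{2.1}
\frac{y}{(s-x)^2+y^2}\geq\frac1{\abs{I}}\qquad\text{for }s\in I.
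\end{equation}
Integrating with respect to $\mu$ gives
\begin{equation}\label{2.2}
\mu(I)\leq\abs{I}\,\Ima F(x+iy).
\end{equation}

We use three textbook facts.
\begin{enumerate}
\item[(a)] A bounded analytic function on $\bbC_+$ is the Poisson integral of
its a.e.\ boundary values.
\item[(b)] For a.e.\ $s$, the limit $F(s+i0)$ exists, is finite, and has
imaginary part $\pi f(s)$.
\item[(c)] For $\mu_\s$-a.e.\ $x$, $\Ima F(x+iy)\to\infty$ as $y\downarrow0$.
\end{enumerate}
Facts (a) and (b) are forms of Fatou's theorem \cite[Chs.~I--III]{Gar}. Fact
(c) follows from \eqref{2.2}, since the symmetric derivative of $\mu_\s$ is
infinite $\mu_\s$-a.e.\ \cite[Theorem~7.15]{Rud}.

\begin{lemma}\label{L2.1}
Let $t,y,\delta>0$ and $I=(x-y,x+y)$, and let $\fre$ be a Borel set. If
\begin{equation}\label{2.3}
\abs{\fre\cap I}\geq\delta\abs{I}\qquad\text{and}\qquad
\Ima F(x+iy)=\frac{4\pi t}{\delta},
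\end{equation}
then
\begin{equation}\label{2.4}
\mu(I)\leq\frac{8\pi}{\delta^2}\,t\,\abs{\fre\cap I\cap\Gamma_t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Real(t-iF)=t+\Ima F\geq t$, the function
\begin{equation}\label{2.5}
g=\frac{t}{t-iF}
\end{equation}
is analytic on $\bbC_+$, with $\Real g\geq0$ and
$\abs{g}\leq t/(t+\Ima F)\leq1$. Moreover,
\[
2\Real g-1=\frac{t^2-\abs{F}^2}{\abs{t-iF}^2},
\]
so $\Real g(s+i0)\geq\frac12$ for a.e.\ $s\notin\Gamma_t$. By \eqref{2.1} and
(a),
\[
\frac{\abs{I\setminus\Gamma_t}}{2\pi\abs{I}}
\leq\frac1\pi\int\frac{y\Real g(s+i0)}{(s-x)^2+y^2}\,ds
=\Real g(x+iy)\leq\frac{t}{\Ima F(x+iy)}=\frac{\delta}{4\pi}.
\]
Thus $\abs{I\setminus\Gamma_t}\leq\frac\delta2\abs{I}$, and therefore
$\abs{\fre\cap I\cap\Gamma_t}\geq\frac\delta2\abs{I}$. On the other hand,
$\mu(I)\leq\frac{4\pi t}{\delta}\abs{I}$ by \eqref{2.2}. The last two
inequalities give \eqref{2.4}.
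\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $K\subset A$ be a compact set at every point of which
$\Ima F(x+iy)\to\infty$ as $y\downarrow0$, and let
$t>\delta\norm{\mu}/(4\pi r)$. For $x\in K$ we have
$\Ima F(x+ir)\leq\norm{\mu}/r<4\pi t/\delta$, so by continuity there is a
$y\in(0,r)$ with $\Ima F(x+iy)=4\pi t/\delta$. By \eqref{1.4} and
Lemma~\ref{L2.1}, the interval $(x-y,x+y)$ satisfies \eqref{2.4}.

These intervals cover $K$. Take a minimal finite subcover $\{I_j\}$. No point
of $\bbR$ lies in more than two of the $I_j$, because if three intervals share
a point, one of them is contained in the union of the other two. Hence
\[
\mu_\s(K)\leq\sum_j\mu(I_j)
\leq\frac{8\pi}{\delta^2}\,t\sum_j\abs{\fre\cap I_j\cap\Gamma_t}
\leq\frac{16\pi}{\delta^2}\,t\,\abs{\fre\cap\Gamma_t}.
\]
By (c) and inner regularity, the supremum of $\mu_\s(K)$ over such $K$ is
$\mu_\s(A)$. So for all large $t$,
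\begin{equation}\label{2.6}
\mu_\s(A)\leq\frac{16\pi}{\delta^2}\,t\,\abs{\fre\cap\Gamma_t}.
\end{equation}

It remains to pass from $F$ to $H_\mu$. By (b),
$\abs{F(s+i0)}\leq\pi\abs{H_\mu(s)}+\pi f(s)$ a.e., so for each $\veps>0$,
\begin{equation}\label{2.7}
\abs{\fre\cap\Gamma_{\pi(1+\veps)t}}
\leq\abs{\{s\in\fre\mid\abs{H_\mu(s)}>t\}}+\abs{\{s\mid f(s)>\veps t\}}.
\end{equation}
The last term is at most $(\veps t)^{-1}\int_{\{f>\veps t\}}f\,ds$, which is
$o(1/t)$ since $f\in L^1$. Now use \eqref{2.6} with $\pi(1+\veps)t$ in place of
$t$, let $t\to\infty$, and then let $\veps\downarrow0$. This gives \eqref{1.5}.
\end{proof}

\section{Sets of Positive Lower or Upper Density}\label{s3}

Here we read off Theorem~\ref{T1.3} from the previous section.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
(i) The sets
\[
A_n=\{x\in\bbR\mid\abs{\fre\cap(x-a,x+a)}\geq2a/n\text{ for all }0<a<1/n\}
\]
are closed, and their union is $\{x\mid\underline d(x)>0\}$.
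Theorem~\ref{T1.2} with $\delta=r=1/n$ gives $\mu_\s(A_n)=0$.

\smallskip
For the other two parts, we may assume $\mu\neq0$. Suppose that
$\overline d(x)>\delta>0$. Choose $y_n\downarrow0$ so that the intervals
$I_n=(x-y_n,x+y_n)$ satisfy $\abs{\fre\cap I_n}\geq\delta\abs{I_n}$, and put
$t_n=\frac{\delta}{4\pi}\Ima F(x+iy_n)>0$. By Lemma~\ref{L2.1},
\begin{equation}\label{3.1}
\mu(I_n)\leq\frac{8\pi}{\delta^2}\,t_n\abs{\fre\cap I_n\cap\Gamma_{t_n}}.
\end{equation}

(ii) If $\mu(\{x\})>0$, then $t_n\to\infty$ by \eqref{2.2}. By \eqref{1.3} and
\eqref{2.7}, the right side of \eqref{3.1} then tends to $0$. This is
impossible, as the left side is at least $\mu(\{x\})$.

\smallskip
(iii) By (b), the measure $d\nu=\chi_\fre(s)\abs{F(s+i0)}\,ds$ is finite.
Since $\nu$ and $\mu_\s$ are mutually singular, the differentiation theorem for
Radon measures \cite[Theorem~2.12]{Mat} gives
\[
\lim_{y\downarrow0}\frac{\nu((x-y,x+y))}{\mu_\s((x-y,x+y))}=0
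\qquad\text{for $\mu_\s$-a.e.\ }x.
\]
This fails at every $x$ with $\overline d(x)>0$, because \eqref{3.1} implies
$\mu_\s(I_n)\leq8\pi\delta^{-2}\nu(I_n)$.
\end{proof}

\section{Optimality of the Power of $\delta$}\label{s4}

In this section, $\mu$ is the Cantor measure, $K_\infty$ is the Cantor set, and
$F=F_\mu$, which is real and smooth on $\bbR\setminus K_\infty$. As in
\cite[Theorem~1.6]{PSZ}, we enlarge $K_\infty$ by placing intervals in its
gaps. We center them at zeros of $F$. These zeros, and the fact that they stay
away from the ends of the gaps, were used by Lacey--Sawyer--Uriarte-Tuero
\cite{LSU} in their work on the two weight problem. We include a proof of what
we need.

At level $n\geq0$, the construction of $K_\infty$ has $2^n$ closed intervals
$J$, each with $\abs{J}=3^{-n}$ and $\mu(J)=2^{-n}$. Put $c=3^{-6}$ and
$M=4c^{-2}+2$.

\begin{lemma}\label{L4.1}
Let $J$ have level $n$ and middle third $(\alpha,\beta)$. Then $F$ has a zero
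$x_J\in[\alpha+c\abs{J},\beta-c\abs{J}]$. If $0<\veps\leq c/2$, then
\begin{equation}\label{4.1}
\abs{F}\leq M\veps\,(3/2)^n\quad\text{on}\quad
E_J=[x_J-\veps\abs{J},x_J+\veps\abs{J}].
\end{equation}
\end{lemma}

\begin{proof}
The set $K_\infty\setminus J$ is covered by one interval of each level
$j=1,\dots,n$, and the interval of level $j$ is at distance at least $3^{-j}$
from $J$.

Let $x=\alpha+c\abs{J}$. The interval $[\alpha-c\abs{J},\alpha]$ has level
$n+6$ and lies to the left of $x$, within distance $2\cdot3^{-n-6}$. The rest
of the left third of $J$ also contributes negatively to $F(x)$. The right third
of $J$ is at distance at least $\abs{J}/4$ from $x$. Therefore
\[
F(x)\leq-\frac12\Bigl(\frac32\Bigr)^{n+6}+2\Bigl(\frac32\Bigr)^n
+\sum_{j=1}^n\Bigl(\frac32\Bigr)^j
\leq\Bigl(5-\frac{729}{128}\Bigr)\Bigl(\frac32\Bigr)^n<0.
\]
The mirror image of this estimate gives $F(\beta-c\abs{J})>0$, so $x_J$ exists.

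Every $x\in E_J$ is at distance at least $c\abs{J}/2$ from $K_\infty$, so
\[
0<F'(x)=\int\frac{d\mu(s)}{(s-x)^2}
\leq\frac4{c^2}\Bigl(\frac92\Bigr)^n+\sum_{j=1}^n\Bigl(\frac92\Bigr)^j
\leq M\Bigl(\frac92\Bigr)^n.
\]
Integrating from $x_J$ gives \eqref{4.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
Take $\veps=6\delta$, which is at most $c/2$, and let
\[
\fre=K_\infty\cup\bigcup_JE_J,
\]
where $J$ runs over the intervals of all levels. This set is compact, has
diameter $1$, and satisfies $\mu_\s(\fre)=1$.

To check homogeneity, let $x\in\fre$, $0<a<1$, and $I=(x-a,x+a)$. If
$x\in K_\infty$, pick $J\ni x$ with $a/3\leq\abs{J}<a$. Then $E_J\subset I$, so
$\abs{\fre\cap I}\geq2\veps a/3$. If $x\in E_J$ and $a\geq2\abs{J}$, then $I$
contains the open interval of radius $a/2$ about an endpoint of $J$, so
$\abs{\fre\cap I}\geq\veps a/3$ by the previous case. If $x\in E_J$ and
$a<2\abs{J}$, then $\abs{E_J\cap I}\geq\min(a,2\veps\abs{J})\geq\veps a$. In
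every case, $\abs{\fre\cap I}\geq\veps a/3=2\delta a$.

The intervals $E_J$ with $J$ of level $n$ have total length $2\veps(2/3)^n$. By
\eqref{4.1}, $\abs{H_\mu}$ can exceed $t$ on them only if
$(2/3)^n<M\veps/t$. Since $\abs{K_\infty}=0$,
\[
\abs{\{x\in\fre\mid\abs{H_\mu(x)}>t\}}
\leq\sum_{n:\,(2/3)^n<M\veps/t}2\veps\Bigl(\frac23\Bigr)^n
\leq\frac{6M\veps^2}{t}.
\]
This is \eqref{1.6} with $C=216M$.
\end{proof}

\end{document}
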